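\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\aut}[1]{\mathrm{Aut}(#1)}
\newcommand{\auto}[1]{\mathrm{Aut}_0(#1)}
\newcommand{\dis}[1]{\mathrm{Dis}(#1)}
\newcommand{\lmlt}[1]{\mathrm{LMlt}(#1)}
\numberwithin{equation}{section}

\begin{document}

\title{The structure of finite quandles and the growth of their varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every finite quandle is represented by a frame and a matrix of constants from abelian groups. The off-diagonal constants are arbitrary, and $n^{O(n)}$ frames suffice for all quandles of order $n$. We use this to classify all varieties of quandles by the growth of the number of their finite members. There are four types. For the fastest type we obtain an asymptotic formula, and show that almost all members are 2-reductive and medial.
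\end{abstract}

\maketitle

\section{Introduction}

A \emph{quandle} is a set $Q$ with a binary operation whose left translations $L_x:y\mapsto xy$ have two properties:
\begin{itemize}
\item every $L_x$ is an automorphism of $Q$,
\item every $L_x$ fixes $x$.
\end{itemize}
Any union of conjugacy classes of a group is a quandle under conjugation, and colourings by finite quandles are standard invariants of knots and links \cite{J}. The \emph{orbits} of $Q$ are those of the group generated by the left translations. A quandle with one orbit is \emph{connected}, and a quandle with $xy=y$ for all $x,y$ is a \emph{projection quandle}.

Jedli\v cka, Pilitowska, Stanovsk\'y and Zamojska-Dzienio \cite{JPSZ} represented the medial quandles, those satisfying $(xy)(uv)=(xu)(yv)$, as sums of affine meshes. The simplest meshes give the \emph{2-reductive} medial quandles. One takes abelian groups $A_i$ and any constants $c_{i,j}\in A_j$ with $c_{i,i}=0$, and puts
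\begin{equation}\label{eq:2red}
x*y=c_{i,j}+y\qquad(x\in A_i,\ y\in A_j).
\end{equation}
A basic example, for a prime $p$, is the quandle $T_p$ on $\Z_p\cup\{\infty\}$ in which $L_\infty$ adds $1$ on $\Z_p$ and all other translations are trivial. There are $2^{(\frac14+o(1))n^2}$ quandles of order $n$ of the form \eqref{eq:2red}. The authors of \cite{JPSZ} conjectured the same bound for all medial quandles. They also proposed to describe general quandles by combining meshes with the theory of connected quandles \cite{HSV}.

Our first main result, Theorem \ref{thm:decomposition}, is such a description in the finite case. Every quandle of order $n$ has the form
$$x*y=c_{i,j}+\lambda_x(y),$$
where the $c_{i,j}$ are again freely chosen elements of abelian groups, and the permutations $\lambda_x$ come from a list of only $n^{O(n)}$ \emph{frames}. This bound is the substance of the theorem, and it is optimal up to the implied constant. So the quadratic exponent in the number of quandles is due entirely to the constants. Moreover, identities act on the constants linearly.

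Our second main result, Theorem \ref{thm:growth}, applies this to an arbitrary variety $\V$ of quandles. Let $N_\V(n)$ be the number of members of order at most $n$, up to isomorphism. For a finite connected quandle $C$ with $|C|>1$, let $C^+$ be $C$ with one new point that is fixed by all translations and acts trivially. Call a quandle \emph{split} if it is the direct product of a connected quandle and a projection quandle. Then $N_\V(n)$ is given by the first line of the following table that applies.
$$\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l}
\V\text{ contains some }T_p,\text{ and }p\text{ is the least such prime}&p^{\frac{n^2}{4(p-1)}+O(n\log n)}\\
\V\text{ contains some }C^+&n^{\Theta(n)}\\
\text{some finite member of }\V\text{ is not split}&2^{n^{\alpha+o(1)}},\quad 0<\alpha\leq1\\
\text{all finite members of }\V\text{ are split}&2^{O(\log^6n)}
\end{array}$$
In the first line we obtain an asymptotic formula with an exponentially small relative error, and prove that almost all members of $\V$ have the form \eqref{eq:2red}. In the third line we give a formula for $\alpha$, and show that its values are dense in $[0,\frac12]$.

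The use of a permutation group and of central elements of point stabilizers to describe a quandle goes back to Joyce \cite{J}, and was developed in \cite{B,HSV,VY}. Blackburn \cite{B} deduced from it that there are $2^{\Theta(n^2)}$ quandles of order $n$. Ashford and Riordan \cite{AR} proved the bound $2^{(\frac14+o(1))n^2}$ for all racks, which settled the conjecture of \cite{JPSZ}. Recently Saki and Faghihi \cite{SF} proved that almost all racks and quandles are 2-reductive, with orbits of size at most two. For the variety of all quandles, our statement on almost all members is their theorem. These results do not determine the growth of smaller varieties, such as the one defined by $L_x^3=1$, which make up a negligible part of all quandles. The problem of counting the members of a variety by their order is Taylor's fine spectrum problem \cite{T}, and the table is analogous to the list of speeds of hereditary graph properties \cite{BBW}.

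The main idea is to work with the group of all orbit-preserving automorphisms, in place of the group generated by the translations. The symmetric group $S_n$ has $2^{\Omega(n^2)}$ subgroups, but only $n^{O(n)}$ of them are of this kind.

\subsection*{Contents}
Sections \ref{sec:group} and \ref{sec:mesh} contain the \emph{representation theorem}. In Section \ref{sec:id} we determine which meshes over a given frame belong to a given variety. Section \ref{sec:conn} treats the varieties with \emph{connected orbits}, which are those in the last three lines of the table. Section \ref{sec:red} treats the remaining varieties, where \emph{2-reductivity} prevails. The results are assembled and illustrated in Section \ref{sec:enum}. Section \ref{sec:links} gives a consequence for link invariants.

\subsection*{Notation and basic terminology}
Logarithms are to base 2 unless indicated otherwise. Varieties are taken with respect to multiplication and left division $x\backslash y=L_x^{-1}(y)$. We write
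$$\lmlt Q=\langle L_x:x\in Q\rangle,\qquad \dis Q=\langle L_xL_y^{-1}:x,y\in Q\rangle.$$
The two groups have the same orbits \cite[Proposition 2.1]{JPSZ}. Every union of orbits is a subquandle. For $\gamma\in\aut Q$ we have
\begin{equation}\label{eq:auto}
L_{\gamma(x)}=\gamma L_x\gamma^{-1}.
\end{equation}
A quandle is \emph{faithful} if the mapping $x\mapsto L_x$ is injective. The stabilizer of a point $u$ in a group $\Gamma$ is denoted $\Gamma_u$, and the centre $Z(\Gamma)$. The classification of finite simple groups enters only through the results quoted from \cite{AG,LS,P}.

\section{The orbit-preserving group}\label{sec:group}

Let $\auto Q$ be the group of those automorphisms of a quandle $Q$ that map every orbit onto itself. It contains $\lmlt Q$ and has the same orbits.

Following Wielandt \cite{W}, a permutation group $\Gamma$ on $X$ is \emph{$k$-closed} if it contains every permutation that preserves each orbit of $\Gamma$ on $X^k$. Such a group is determined by any subgroup having the same orbits on $X^k$.

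\begin{lemma}\label{lem:aut}
Let $Q$ be a finite quandle and $\Gamma=\auto Q$.
\begin{enumerate}
\item The group $\Gamma$ is 3-closed.
\item Let $z\in Z(\Gamma)$ and let $O$ be an orbit. The permutation $z_O$ which agrees with $z$ on $O$ and fixes all other points belongs to $Z(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group consists of all permutations preserving the ternary relation $\{(x,y,xy):x,y\in Q\}$ and the relations $O^3$, where $O$ is an orbit.

(2) Since $\Gamma$ preserves $O$, the permutation $z_O$ commutes with $\Gamma$, and in particular with all translations. By \eqref{eq:auto}, $L_{z(x)}=L_x$ for every $x$. Hence $z_O(xy)=x\,z_O(y)=z_O(x)z_O(y)$, and so $z_O\in\Gamma$.
\end{proof}

The following fact is standard.

\begin{lemma}\label{lem:few}
Let a finite group $S$ act on a set of size $N$. Then some $\lceil3\log N\rceil$ elements of $S$ generate a subgroup with the same orbits.
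\end{lemma}

\begin{proof}
For $H\leq S$, let $u(H)$ be the number of orbits of $H$ minus the number of orbits of $S$. At least $u(H)$ orbits of $H$ occupy at most half of an orbit of $S$. A random $g\in S$ fails to preserve any given one of them with probability at least $\frac12$. So some $g$ fails to preserve at least $u(H)/2$ orbits of $H$. Each of these merges with another one in $\langle H,g\rangle$, whence $u(\langle H,g\rangle)\leq\frac34u(H)$. Now start with $u(1)<N$ and use $(\frac34)^3<\frac12$.
\end{proof}

The lemma alone bounds the number of 3-closed groups of degree $n$ by $n^{O(n\log n)}$. To remove the logarithm we pass through solvable subgroups, as in Pyber's enumeration of finite groups \cite{P}. We need three known results:
\begin{itemize}
\item every finite group is generated by two conjugate solvable subgroups \cite{AG};
\item a solvable subgroup of $S_n$ has order at most $24^{(n-1)/3}<3^n$ \cite{D};
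\item $S_n$ has $2^{O(n)}$ conjugacy classes of maximal solvable subgroups \cite{P}.
\end{itemize}

\begin{proposition}\label{prop:closed}
There are $n^{O(kn)}$ $k$-closed permutation groups on a set of size $n$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be such a group. Write $\Gamma=\langle S,g\rangle$ with $S$ solvable, and let $M$ be a maximal solvable subgroup of $S_n$ containing $S$. By Lemma \ref{lem:few}, there are $h_1,\dots,h_r\in S$, where $r=\lceil3k\log n\rceil$, generating a subgroup with the same orbits on $k$-tuples as $S$. Then $\langle g,h_1,\dots,h_r\rangle$ has the same orbits on $k$-tuples as $\Gamma$, and thus determines $\Gamma$. There are $n!$ choices for $g$, at most $2^{O(n)}n!$ for $M$, and then at most $3^{nr}$ for $h_1,\dots,h_r$.
\end{proof}

\section{Central meshes}\label{sec:mesh}

\begin{de}
A \emph{frame} on a finite set $X$ is a pair $F=(\Gamma,\lambda)$, where $\Gamma$ is a permutation group on $X$ and $\lambda:X\to\Gamma$ is a mapping such that, for all $x\in X$ and $\gamma\in\Gamma$,
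\begin{enumerate}
\item[(F1)] $\lambda_x(x)=x$;
\item[(F2)] $\lambda_{\gamma(x)}=\gamma\lambda_x\gamma^{-1}$.
\end{enumerate}
The orbits $X_i$, $i\in I$, of $\Gamma$ are the \emph{fibres} of $F$. The \emph{fibre group} $A_i$ consists of the elements of $Z(\Gamma)$ that fix every point outside $X_i$.
\end{de}

The group $A_i$ is abelian. It centralizes a transitive group on $X_i$, so it acts semiregularly on $X_i$, and $|A_i|$ divides $|X_i|$. We write $A_i$ additively, and denote its action by $y\mapsto a+y$.

\begin{de}
A \emph{central mesh} over a frame $F$ is a matrix $c=(c_{i,j})_{i,j\in I}$ with $c_{i,j}\in A_j$ and $c_{i,i}=0$. Its \emph{sum} $F(c)$ is the set $X$ with the operation
$$x*y=c_{i,j}+\lambda_x(y)\qquad(x\in X_i,\ y\in X_j).$$
\end{de}

\begin{lemma}\label{lem:sum}
The sum $Q=F(c)$ is a quandle, and $\lmlt Q\leq\Gamma\leq\aut Q$. Moreover, $L_{a+x}=L_x$ for all $a\in A_i$ and $x\in X_i$.
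\end{lemma}

\begin{proof}
For $x\in X_i$ we have $L_x=z_i\lambda_x$, where $z_i\in Z(\Gamma)$ is the product of the entries in the $i$-th row of $c$. As $z_i$ is trivial on $X_i$, the pair $(\Gamma,L)$ satisfies (F1) and (F2). Condition (F2) says that $\Gamma$ consists of automorphisms, and $\Gamma$ contains every $L_x$. The last claim is (F2) for a central $\gamma$.
\end{proof}

\begin{example}\label{ex:basic}
Let $X$ be a disjoint union of finite abelian groups $A_i$, let $\Gamma=\prod A_i$ act by translations, and let $\lambda_x=1$ for every $x$. The sums over this frame are the quandles \eqref{eq:2red}, and $F(0)$ is a projection quandle. At the other extreme, a frame with one fibre carries a single mesh. Every finite connected quandle $Q$ arises so, from the frame $(\lmlt Q,L)$; this is essentially the representation of \cite{HSV}.
\end{example}

Of course, any finite quandle $Q$ is the sum of the zero mesh over $(\auto Q,L)$. We show that few frames are really needed. The proof uses a principle that also underlies \cite{AR}: a few values of a translation control how it conjugates other translations.

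\begin{proposition}\label{prop:record}
Let $\Gamma$ be a permutation group on an $n$-element set $X$, with orbits $X_i$, $i\in I$. There is a set of at most $\prod_i n^{2\log|X_i|}$ frames with the group $\Gamma$ such that every quandle $Q$ on $X$ with $\auto Q=\Gamma$ is the sum of a central mesh over one of them.
\end{proposition}

\begin{proof}
Fix points $u_i\in X_i$ and put $r_i=\lfloor\log|X_i|\rfloor$. Let $Q$ be a quandle with $\auto Q=\Gamma$. Since $\lmlt Q$ is transitive on $X_i$, the group $\Gamma$ is generated by $\Gamma_{u_i}$ and the translations. The index of $\Gamma_{u_i}$ is $|X_i|$, and each new generator at least halves the index. So we can choose points $t_{i,1},\dots,t_{i,r_i}\in X$, not necessarily distinct, with
\begin{equation}\label{eq:gen}
\Gamma=\langle\Gamma_{u_i},L_{t_{i,1}},\dots,L_{t_{i,r_i}}\rangle.
\end{equation}
The \emph{record} of $Q$ is the list of all pairs $(t_{i,l},\,L_{u_i}(t_{i,l}))$. There are at most $\prod_in^{2r_i}$ records. For each record that occurs, select one quandle $Q$ having it, and take the frame $F=(\Gamma,L)$.

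Let $Q'$ be another quandle with $\auto{Q'}=\Gamma$ and the same record, and denote its translations by $L'_x$. Put $z_i=L_{u_i}^{-1}L'_{u_i}\in\Gamma$. By \eqref{eq:auto}, both $L_{u_i}$ and $L'_{u_i}$ commute with $\Gamma_{u_i}$, hence so does $z_i$. Since the records agree, $z_i$ fixes every $t_{i,l}$. It is an automorphism of $Q$, so it commutes with every $L_{t_{i,l}}$. By \eqref{eq:gen}, $z_i\in Z(\Gamma)$.

For $x=\gamma(u_i)$ with $\gamma\in\Gamma$, we now get
$$L'_x=\gamma L_{u_i}z_i\gamma^{-1}=z_iL_x.$$
By Lemma \ref{lem:aut}(2), $z_i$ acts on $X_j$ as an element $c_{i,j}\in A_j$. It fixes $u_i$, so $c_{i,i}=0$. Thus $Q'=F(c)$.
\end{proof}

\begin{theorem}\label{thm:decomposition}
For every $n$ there is a set $\mathcal F_n$ of $n^{O(n)}$ frames on $X=\{1,\dots,n\}$ such that a binary algebra $Q$ on $X$ is a quandle if and only if it is the sum of a central mesh over a frame from $\mathcal F_n$. The frame can be chosen so that its group is $\auto Q$, and hence its fibres are the orbits of $Q$.
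\end{theorem}

\begin{proof}
Every sum is a quandle by Lemma \ref{lem:sum}. By Lemma \ref{lem:aut}(1) and Proposition \ref{prop:closed}, only $n^{O(n)}$ groups occur as $\auto Q$. For each of them, Proposition \ref{prop:record} provides at most $n^{2n}$ frames.
\end{proof}

The next construction shows that the bound is sharp.

\begin{example}\label{ex:graphs}
Let $C$ be a connected quandle of finite order $m>1$, and $C^+=C\cup\{o\}$. For $S\subseteq\{1,\dots,v\}$, let $C_S\subseteq(C^+)^v$ consist of the tuples with entries from $C$ on $S$ and with $o$ elsewhere. Given a graph on $\{1,\dots,v\}$, take the union of the sets $C_S$, where $S$ is a single vertex or an edge. This is a subquandle, and these sets are its orbits. Vertices give orbits of size $m$, edges give orbits of size $m^2$, and the elements of $C_{\{i\}}$ act non-trivially on $C_S$ if and only if $i\in S$. So the quandle determines the graph up to isomorphism. The graphs with $2v$ edges yield at least
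$$\frac1{v!}\binom{v(v-1)/2}{2v}=v^{(1-o(1))v}$$
pairwise non-isomorphic quandles of order $(m+2m^2)v$. They are faithful if $C$ is, for instance if $C$ is the quandle of transpositions in $S_3$.
\end{example}

\begin{corollary}\label{cor:faithful}
There are $n^{\Theta(n)}$ faithful quandles of order at most $n$, up to isomorphism. The bound in Theorem \ref{thm:decomposition} cannot be replaced by $n^{o(n)}$.
\end{corollary}

\begin{proof}
If $F(c)$ is faithful, then all fibre groups are trivial by Lemma \ref{lem:sum}. Hence a frame carries at most one faithful quandle. Apply Theorem \ref{thm:decomposition} and Example \ref{ex:graphs}.
\end{proof}

\section{Identities}\label{sec:id}

By \eqref{eq:auto} and induction on terms, every quandle identity is equivalent to one of the form
$$w(y)=y',\qquad w=L_{x_1}^{k_1}\cdots L_{x_r}^{k_r},$$
where $x_1,\dots,x_r,y,y'$ are variables, not necessarily distinct. Call the identity \emph{closed} if $y'$ is the variable $y$. In a closed identity, the \emph{weight} of a variable $x\neq y$ is the sum of those $k_l$ for which $x_l=x$.

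\begin{de}
The \emph{exponent} of a variety $\V$ is the non-negative generator $e$ of the subgroup of $\Z$ generated by all weights in all closed identities of $\V$.
\end{de}

\begin{lemma}\label{lem:exp}
Let $\V$ be a variety of exponent $e$.
\begin{enumerate}
\item $\V$ satisfies a closed identity $w(y)=y$ in two variables $x,y$ in which $x$ has weight $e$.
\item If $x,y\in Q\in\V$ and $L_x$ commutes with $L_y$, then $L_x^e(y)=y$.
\item If $e\neq1$, then all identities of $\V$ are closed, and $\V$ contains all projection quandles.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In a closed identity, we can replace all variables other than $x$ by $y$ without changing the weight of $x$. The words $w$ in $L_x,L_y$ for which $w(y)=y$ holds in $\V$ form a group, and the weight is a homomorphism from this group to $\Z$. Hence its image is $e\Z$.

(2) In this case the word from (1) evaluates to $L_x^eL_y^k$ for some $k$.

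(3) Suppose that $w(y)=y'$ holds in $\V$ and is not closed. Substitute $xy$ for $y'$, where $x$ is a new variable, and expand $L_{xy}=L_xL_yL_x^{-1}$. Applying $L_x^{-1}$ to both sides gives a closed identity in which $x$ has weight $-1$, so $e=1$. Finally, projection quandles satisfy every closed identity.
\end{proof}

\begin{proposition}\label{prop:coset}
Let $\V$ be a variety of exponent $e$, let $c,d$ be central meshes over a frame $F$, and assume that $F(c)\in\V$. Then $F(c+d)\in\V$ if and only if $e\,d_{i,j}=0$ for all $i,j$.
\end{proposition}

\begin{proof}
Let $L_x$ and $L'_x$ be the translations of $F(c)$ and $F(c+d)$. They differ by elements of $Z(\Gamma)$. Hence, for $x_l\in X_{i_l}$ and $y\in X_j$,
\begin{equation}\label{eq:linear}
(L'_{x_1})^{k_1}\cdots(L'_{x_r})^{k_r}(y)=\sum_lk_ld_{i_l,j}+L_{x_1}^{k_1}\cdots L_{x_r}^{k_r}(y).
\end{equation}

$(\Rightarrow)$ Evaluate the identity of Lemma \ref{lem:exp}(1) at $x\in X_i$ and $y\in X_j$. Since $d_{j,j}=0$, formula \eqref{eq:linear} gives $e\,d_{i,j}=0$.

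$(\Leftarrow)$ If $e=1$, then $d=0$. Otherwise every identity of $\V$ is closed and has all weights divisible by $e$. The sum in \eqref{eq:linear} then vanishes, so the identity passes from $F(c)$ to $F(c+d)$.
\end{proof}

\begin{corollary}\label{cor:Tp}
A variety $\V$ of exponent $e$ contains $T_p$ if and only if $p$ divides $e$. In that case it contains all finite quandles \eqref{eq:2red} in which every group $A_i$ is $\Z_p$ or $\Z_1$.
\end{corollary}

\begin{proof}
If $T_p\in\V$, apply Lemma \ref{lem:exp}(2) with $x=\infty$ and $y=0$. If $p\mid e$, use Lemma \ref{lem:exp}(3) and apply Proposition \ref{prop:coset} to the frames of Example \ref{ex:basic}, with $c=0$.
\end{proof}

\section{Connected orbits}\label{sec:conn}

This section concerns the varieties that contain no $T_p$, that is, the varieties of exponent 1.

\begin{proposition}\label{prop:exp1}
Let $\V$ be a variety of exponent 1. Then every orbit of a finite member of $\V$ is connected as a subquandle, and $N_\V(n)\leq n^{O(n)}$.
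\end{proposition}

\begin{proof}
Let $O$ be an orbit of a finite $Q\in\V$, and $H=\langle L_y:y\in O\rangle$. The word from Lemma \ref{lem:exp}(1) can be written as $w=hL_x$, where $h$ is a product of conjugates of $L_y^{\pm1}$ by powers of $L_x$. For $x\in Q$ and $y\in O$, we have $h\in H$ by \eqref{eq:auto}, and $xy=h^{-1}(y)$. So every $H$-orbit in $O$ is invariant under all translations of $Q$, and $H$ is transitive on $O$.

By Proposition \ref{prop:coset}, each frame carries at most one member of $\V$. The bound follows from Theorem \ref{thm:decomposition}.
\end{proof}

Below the bound $n^{O(n)}$, the growth is governed by the number of essentially different orbits that a member can have.

\begin{de}
Orbits $O,O'$ of a finite quandle $Q$ are \emph{twins} if there is a bijection $\sigma:O\to O'$ such that $L_{\sigma(y)}=L_y$ and $\sigma(xy)=x\sigma(y)$ for all $x\in Q$, $y\in O$. This is an equivalence, and $t(Q)$ denotes the number of its classes. For a variety $\V$, put
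$$\alpha(\V)=\sup\left\{\frac{\log t(Q)}{\log|Q|}:\ Q\in\V,\ 1<|Q|<\infty\right\}\in[0,1],$$
with the value 0 if there is no such $Q$.
\end{de}

\begin{lemma}\label{lem:twins}
Let $O_1,\dots,O_t$ represent the twin classes of $Q$, and let $m_1,\dots,m_t$ be the sizes of the classes. The subquandle $Q^\circ=O_1\cup\dots\cup O_t$ has the orbits $O_j$, and together with the numbers $m_j$ it determines $Q$ up to isomorphism. Moreover, $t(Q)=1$ if and only if $Q$ is split.
\end{lemma}

\begin{proof}
Every translation of $Q$ is a translation by an element of $Q^\circ$, which gives the claim on orbits. Let $\sigma_{j,l}$, $1\leq l\leq m_j$, map $O_j$ onto its twins as in the definition. Then $(y,l)\mapsto\sigma_{j,l}(y)$ is an isomorphism onto $Q$ from $\bigcup_jO_j\times\{1,\dots,m_j\}$ with the operation $(x,l')(y,l)=(xy,l)$. For $t=1$ this is a split quandle. The orbits of a split quandle are clearly twins.
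\end{proof}

\begin{proposition}\label{prop:lower}
Let $Q$ be a finite quandle with $t=t(Q)\geq2$. Then $Q^k$ has at least $2^{t^k-O(k^2)}$ pairwise non-isomorphic subquandles, where the implied constant depends on $Q$.
\end{proposition}

\begin{proof}
Let $O_1,\dots,O_t$ represent the twin classes, fix $u\in O_1$, and put $q=|Q|$. Let $E\subseteq Q^k$ consist of the tuples that differ from $(u,\dots,u)$ in at most one coordinate, so that $|E|\leq kq$. The group $H=\langle L_x:x\in E\rangle$ lies between $\dis Q^k$ and $\lmlt Q^k$. Hence its orbits are the products of orbits of $Q$, and these are the orbits of $Q^k$. Let $B$ be the union of the orbits that meet $E$.

Let $\Sigma$ be the set of all $s\in\{1,\dots,t\}^k$ with at least two entries different from 1. The orbits $O_s=O_{s_1}\times\dots\times O_{s_k}$, $s\in\Sigma$, are disjoint from $B$. For $S\subseteq\Sigma$, consider the subquandle
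$$Q_S=B\cup\bigcup_{s\in S}O_s.$$

We claim that if an isomorphism $\varphi:Q_S\to Q_{S'}$ fixes $E$ pointwise, then $S=S'$. Such a $\varphi$ commutes with $H$. So it fixes $B$ pointwise, and maps each $O_s$, $s\in S$, onto some $O_{s'}$, $s'\in S'$. Two points of $O_s$ with the same $l$-th coordinate are related by an element of $\dis Q^k$ with trivial $l$-th component, hence so are their images. Therefore $\varphi$ acts on $O_s$ as a product of bijections $\sigma_l:O_{s_l}\to O_{s'_l}$. For $y\in O_s$ and $x\in E$, we have
$$\varphi(xy)=x\varphi(y)\qquad\text{and}\qquad\varphi(y)x=\varphi(yx)=yx,$$
because $yx\in B$. The $l$-th coordinate of $x$ can be any element of $Q$, so $\sigma_l$ shows that $O_{s_l}$ and $O_{s'_l}$ are twins. Thus $s=s'$, and the claim follows.

Now fix $S$, and choose an isomorphism $Q_{S'}\to Q_S$ for every $S'$ for which there is one. By the claim, their restrictions to $E$ are pairwise distinct, so there are at most $(q^k)^{kq}$ such $S'$. As $|\Sigma|=t^k-O(k)$, we are done.
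\end{proof}

For the matching upper bound we need to control the connected members. We use the theorem of Liebeck and Saxl \cite{LS}: if a non-identity element of a finite primitive permutation group $G$ moves fewer than a third of the points, then $\mathrm{Alt}(m)^r\leq G\leq S_m\wr S_r$, where $m\geq5$ and the wreath product is in the product action on $r$-tuples of $k$-element subsets of $\{1,\dots,m\}$, for some $1\leq k\leq m/2$.

\begin{lemma}\label{lem:density}
Let $\V$ be a variety of exponent 1 that contains no quandle $C^+$. If $R$ is a proper subquandle of a finite connected $Q\in\V$, then $|R|\leq\frac78|Q|$.
\end{lemma}

\begin{proof}
Suppose that $|R|>\frac78|Q|$. The group $\langle L_x:x\in R\rangle$ preserves $R$, so it lies in a maximal subgroup $M$ of $\lmlt Q$. Let $G$ be the primitive group induced by $\lmlt Q$ on the set $\Omega$ of cosets of $M$. The images of the translations form a conjugacy class $K$ that generates $G$. As a quandle, $K$ is a homomorphic image of $Q$, so $K\in\V$.

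Every point of $\Omega$ is fixed by $L_x$ for more than $\frac78|Q|$ elements $x$. By double counting, every element of $K$ fixes more than $\frac78|\Omega|$ points. So $G$ is as in the theorem of Liebeck and Saxl. If an element lies outside $S_m^r$, then in its fixed points one coordinate determines another, so it fixes at most $|\Omega|/5$ points. Therefore $K\subseteq S_m^r$ and $G\leq S_m^r$, and primitivity forces $r=1$.

Let $g\in K$ move $\delta m$ of the $m$ letters. Choose a random $k$-subset and a random letter $i$ in it. The probability that $g(i)$ lies outside the subset is $\delta\frac{m-k}{m-1}\geq\frac\delta2$, whence $\delta<\frac14$. Since $G$ is not abelian, there are $g,h\in K$ that do not commute. Since $\mathrm{Alt}(m)$ is $(m-2)$-transitive, there is $o\in K$ whose support is disjoint from those of $g$ and $h$. The orbit $C$ of $h$ in the subquandle generated by $g,h$ has more than one element, and it is connected by Proposition \ref{prop:exp1}. Then $C\cup\{o\}\simeq C^+$ belongs to $\V$, a contradiction.
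\end{proof}

\begin{lemma}\label{lem:connected}
Let $\V$ be as in Lemma \ref{lem:density}. It has $2^{O(\log^6n)}$ connected members of order at most $n$, up to isomorphism, and each of them has $2^{O(\log^2n)}$ automorphisms.
\end{lemma}

\begin{proof}
Let $Q$ be such a member. Take a maximal chain $R_0\subset R_1\subset\dots\subset R_d=Q$ of connected subquandles, with $|R_0|=1$. By Lemma \ref{lem:density}, $d\leq\log_{8/7}n$. Since $R_{l+1}$ is connected, there is $x\in R_{l+1}$ with $xR_l\neq R_l$. In the subquandle generated by $R_l\cup\{x\}$, the orbit containing $R_l$ is larger than $R_l$, and it is connected by Proposition \ref{prop:exp1}. By maximality it equals $R_{l+1}$. Hence $Q$ is generated by $d+1$ elements, and $|\aut Q|\leq n^{d+1}\leq N$, where $N=2^{O(\log^2n)}$.

Put $G=\lmlt Q$ and fix $u\in Q$. The triple $(G,G_u,L_u)$ determines $Q$, since $g(u)\cdot h(u)=gL_ug^{-1}h(u)$ for $g,h\in G$. There are $N^{O(\log^2N)}$ groups of order at most $N$ \cite{P}. Each has at most $N^{\log N}$ subgroups and at most $N$ elements. This gives $2^{O(\log^3N)}$ triples.
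\end{proof}

\begin{proposition}\label{prop:upper}
Let $\V$ be a variety of exponent 1 that contains no quandle $C^+$, and let $\alpha=\alpha(\V)$. Then $N_\V(n)\leq2^{O(n^\alpha\log^6n)}$, with an absolute implied constant.
\end{proposition}

\begin{proof}
First we count the members $Q$ of order at most $n$ with $k$ orbits. The orbits $O_1,\dots,O_k$ are connected members of $\V$, so there are $2^{O(k\log^6n)}$ choices for their isomorphism types. Fix them, and identify the set $Q$ with their disjoint union. The group $\auto Q$ lies in $\prod_j\aut{O_j}$, which has order $2^{O(k\log^2n)}$. By Lemmas \ref{lem:aut}(1) and \ref{lem:few}, it is determined by $\lceil9\log n\rceil$ of its elements, so there are $2^{O(k\log^3n)}$ choices for it. For each choice, Proposition \ref{prop:record} provides $2^{O(k\log^2n)}$ frames, and each frame carries at most one member of $\V$. Altogether, there are $2^{O(k\log^6n)}$ such quandles.

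Now let $Q\in\V$ be arbitrary, of order at most $n$. By Lemma \ref{lem:twins}, it is determined by a member with $k=t(Q)\leq n^\alpha$ orbits and by $k$ integers not exceeding $n$. Summing over $k$ gives the bound.
\end{proof}

\section{Reductivity}\label{sec:red}

In this section, $\V$ is a variety of exponent $e\neq1$, and $p$ is the least prime dividing $e$; for $e=0$ this means $p=2$. All implied constants depend only on $p$. Put
$$\mu(a,s)=\frac{p^{a(a+s-1)}}{(p-1)^a\,a!\,s!},\qquad M_p(n)=\sum_{\substack{a,s\geq0\\ pa+s=n}}\mu(a,s).$$
If $pa+s=n$, then $a(a+s-1)=a(n-(p-1)a)-a$. This is at most $n^2/(4(p-1))$, and within $O(n)$ of that value for $a=\lfloor n/(2(p-1))\rfloor$. Consequently,
\begin{equation}\label{eq:M}
M_p(n)=p^{\frac{n^2}{4(p-1)}+O(n\log n)},
\end{equation}
and the terms with $a<n/(3p)$ contribute only a proportion $2^{-\Omega(n^2)}$ of the sum.

We say that a quandle \eqref{eq:2red} has \emph{type} $(a,s)$ if it is built from $a$ copies of $\Z_p$ and $s$ copies of $\Z_1$. The corresponding matrices form a vector space of dimension $a(a+s-1)$ over $\Z_p$. The group
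$$W_{a,s}=(\Z_p^*\wr S_a)\times S_s$$
acts on this space by permuting the indices and rescaling the columns, and matrices in one orbit give isomorphic quandles. If none of the $a$ columns over $\Z_p$ vanishes, the matrix is called \emph{indecomposable}. Indecomposable matrices of different types, or in different orbits, give non-isomorphic quandles \cite[Theorem 6.11]{JPSZ}.

\begin{lemma}\label{lem:burnside}
Let $a\geq n/(3p)$ and $a+s\leq n$. The number of orbits of $W_{a,s}$ on all matrices, and also on the indecomposable ones, is $(1+O(2^{-\varepsilon n}))\mu(a,s)$ for some $\varepsilon=\varepsilon(p)>0$.
\end{lemma}

\begin{proof}
The number of matrices divided by $|W_{a,s}|$ is $\mu(a,s)$, and a proportion at most $ap^{1-a}$ of them is decomposable. This gives the lower bound.

An element $g\in W_{a,s}$ consists of a permutation $\pi$ and of multipliers $u_j$. It fixes $c$ if and only if $c_{\pi i,\pi j}=u_jc_{i,j}$ for all $i,j$. Let $\sigma$ be the number of indices $j$ with $\pi j\neq j$ or $u_j\neq1$. There are at most $(pn)^\sigma$ elements with a given $\sigma$.

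If $\pi$ moves at least $\sigma/2$ indices, then it moves at least $\sigma(a-1)/2$ positions in the matrix, and at least half of those entries of a fixed matrix are determined by the others. Otherwise, more than $\sigma/2$ columns are fixed by $\pi$ and have $u_j\neq1$, and more than $a/2$ rows are fixed by $\pi$. Then at least $\frac\sigma2(\frac a2-1)$ off-diagonal entries must vanish. In both cases, the fixed matrices form a subspace of codimension at least $\sigma(a-2)/4$. By Burnside's lemma, the number of orbits is at most
\[\mu(a,s)\Big(1+\sum_{\sigma\geq1}(pn)^\sigma p^{-\sigma(a-2)/4}\Big).\qedhere\]
\end{proof}

For a frame with fibres $X_j$, put $B_j=\{z\in A_j:ez=0\}$. Call the fibre $X_j$ \emph{good} if $|X_j|=|A_j|\in\{1,p\}$, and \emph{bad} otherwise.

\begin{lemma}\label{lem:delta}
For a good fibre, $\log_p|B_j|=(|X_j|-1)/(p-1)$. There is $\delta=\delta(p)>0$ such that every bad fibre satisfies
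$$\log_p|B_j|\leq\frac{|X_j|-1}{p-1}-\delta|X_j|.$$
\end{lemma}

\begin{proof}
The first claim is clear. Let $X_j$ be bad, of size $m\geq2$. If $m\leq p$, then $|B_j|<p$. As every prime divisor of $|B_j|$ divides $e$, the group $B_j$ is trivial, and any $\delta\leq1/(2(p-1))$ will do. If $m>p$, we use $|B_j|\leq m$. The strictly convex function $(m-1)/(p-1)-\log_pm$ vanishes at $1$ and $p$, so it is positive for $m>p$. Its ratio to $m$ tends to $1/(p-1)$, hence is bounded away from zero on the integers $m>p$.
\end{proof}

\begin{theorem}\label{thm:reductive}
There is $\varepsilon=\varepsilon(p)>0$ such that the number of isomorphism classes of members of $\V$ of order $n$ is
$$(1+O(2^{-\varepsilon n}))\,M_p(n).$$
All but a proportion $O(2^{-\varepsilon n})$ of them are 2-reductive medial quandles whose orbits have size $1$ or $p$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:Tp}, all quandles of type $(a,s)$ belong to $\V$, so the lower bound follows from Lemma \ref{lem:burnside}.

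For the upper bound, represent each $Q\in\V$ of order $n$ over a frame from $\mathcal F_n$ with the group $\Gamma=\auto Q$. Let $k$ be the number of fibres, and $b$ the number of points in bad fibres. By Proposition \ref{prop:coset}, the frame carries at most $\prod_j|B_j|^{k-1}$ members of $\V$. By Lemma \ref{lem:delta}, the logarithm of this number to base $p$ is at most
$$(k-1)\Big(\frac{n-k}{p-1}-\delta b\Big)\leq\frac{n^2}{4(p-1)}-\frac{(k-n/2)^2}{p-1}-\delta(k-1)b.$$
There are only $n^{O(n)}$ frames. In view of \eqref{eq:M}, after discarding $O(2^{-n}M_p(n))$ quandles we may assume that
$$|k-n/2|\leq n^{2/3}\qquad\text{and}\qquad b\leq\log^2n.$$
Let there be $a$ good fibres of size $p$, $s$ fibres of size 1, and $\beta$ bad fibres. From $k=a+s+\beta$ and $n=pa+s+b$ we get
\begin{equation}\label{eq:balanced}
a+s=\frac n2+O(n^{2/3}),\qquad a=\frac{n}{2(p-1)}+O(n^{2/3}).
\end{equation}

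Let $X_j$ be good. A regular abelian group is its own centralizer, so $\Gamma$ induces exactly $A_j$ on $X_j$. By \eqref{eq:auto}, this has two consequences. First, all elements of any given fibre act on $X_j$ as the same element of $A_j$. Second, the translation $L_x$ is the same for all $x\in X_j$, and lies in $Z(\Gamma)$. By Lemmas \ref{lem:aut}(2) and \ref{lem:exp}(2), it acts on each fibre $X_l$ as an element of $B_l$.

In particular, the good fibres form a quandle of type $(a,s)$. So the quandles with $b=0$ are 2-reductive and medial, with orbits of size $1$ or $p$. By Lemma \ref{lem:burnside}, they fall into at most $(1+O(2^{-\varepsilon n}))M_p(n)$ isomorphism classes.

It remains to show that the quandles with $b\geq1$ are negligible. Fix $a,s,b,\beta$. Up to isomorphism, $Q$ is determined by the following successive choices.
\begin{enumerate}
\item The subquandle on the $b$ bad points, with its partition into fibres and the permutation groups $B_l$ on them. There are $b^{O(b^2)}=2^{o(n)}$ choices.
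\item The matrix on the good fibres, taken from a fixed set of representatives for the orbits of $W_{a,s}$. There are $O(\mu(a,s))$ choices by Lemma \ref{lem:burnside}.
\item The actions of the bad fibres on the good ones, and conversely. There are at most $p^{a\beta}\prod_{l\text{ bad}}|B_l|^{a+s}$ choices.
\end{enumerate}
By Lemma \ref{lem:delta} and \eqref{eq:balanced}, the logarithm of the last number to base $p$ is at most
$$a\beta+(a+s)\Big(\frac{b-\beta}{p-1}-\delta b\Big)=ab-\frac{\delta bn}2+O(bn^{2/3})\leq ab-\frac{\delta n}3$$
for large $n$. Finally,
$$\mu(a,s)\,p^{ab}\leq n^b\mu(a,s+b)\leq n^bM_p(n),$$
and $n^b=2^{o(n)}$. Summing over the polynomially many values of $a,s,b,\beta$, we obtain at most $p^{-\delta n/3+o(n)}M_p(n)$ isomorphism classes with $b\geq1$.
\end{proof}

\section{Enumerating quandles in a variety}\label{sec:enum}

\begin{theorem}\label{thm:growth}
Every variety $\V$ of quandles is of exactly one of the following types.
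\begin{enumerate}
\item $\V$ contains some $T_p$. If $p$ is the least such prime, then
$$N_\V(n)=p^{\frac{n^2}{4(p-1)}+O(n\log n)}.$$
The number of members of order exactly $n$ is asymptotic to $M_p(n)$, and almost all of them are 2-reductive and medial.
\item $\V$ contains no $T_p$, but contains some $C^+$. Then $N_\V(n)=n^{\Theta(n)}$.
\item $\V$ contains no $T_p$ and no $C^+$, but some finite member is not split. Then $0<\alpha(\V)\leq1$ and
$$N_\V(n)=2^{n^{\alpha(\V)+o(1)}}.$$
\item Every finite member of $\V$ is split. Then $N_\V(n)\leq2^{O(\log^6n)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The quandles $T_p$ and $C^+$ have orbits of different sizes, so they are not split, and the types are mutually exclusive. By Corollary \ref{cor:Tp}, the exponent equals 1 precisely in types (2)--(4).

Statement (1) follows from Theorem \ref{thm:reductive} and \eqref{eq:M}. Statement (2) follows from Proposition \ref{prop:exp1} and Example \ref{ex:graphs}. By Lemma \ref{lem:twins}, we have $\alpha(\V)>0$ in type (3) and $\alpha(\V)=0$ in type (4), and Proposition \ref{prop:upper} gives the upper bound in both.

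For the lower bound in (3), take any finite $Q\in\V$ with $t(Q)\geq2$, and apply Proposition \ref{prop:lower} with $k=\lfloor\log n/\log|Q|\rfloor$. This gives
$$\liminf_{n\to\infty}\frac{\log\log N_\V(n)}{\log n}\geq\frac{\log t(Q)}{\log|Q|},$$
and we take the supremum over $Q$.
\end{proof}

\begin{example}
The variety of $m$-symmetric quandles, defined by $L_x^m=1$, contains $T_p$ if and only if $p\mid m$. For $m\geq2$ it is thus of type (1), with $p$ the least prime divisor of $m$. For instance, the number of 3-symmetric quandles of order $n$ is asymptotic to $M_3(n)=3^{n^2/8+O(n\log n)}$, and almost every 15-symmetric quandle is 3-symmetric and medial.
\end{example}

\begin{example}
A variety of medial quandles is of type (1) or (4). Indeed, in exponent 1 the orbits of a finite member are connected and medial, hence latin, and the member is split by \cite[Theorem 5.5]{JPSZ}.

Type (2) occurs for the variety generated by the four-element quandle $C^+$, where $C$ consists of the transpositions in $S_3$. It satisfies $L_x^2(y)=y$ and $(L_xL_y)^3(y)=y$, so its exponent is 1.
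\end{example}

\begin{example}\label{ex:alpha}
Let $q$ be a prime and $R\subseteq\Z_q\setminus\{0,1\}$ a set of size $r\geq2$. Consider a finite vector space $M$ over $\Z_q$ and a finite family $(f_i)_{i\in I}$ of commuting diagonalizable operators on $M$ with eigenvalues in $R$. The operation
$$(x,i)*(y,j)=((1-f_i)(x)+f_i(y),\,j)$$
makes $M\times I$ a quandle. Its multiplication group contains all shifts $(y,j)\mapsto(y+v,j)$, $v\in M$, so its orbits are the sets $M\times\{i\}$. The class $\mathcal K$ of quandles isomorphic to these is closed under finite products. We check that it is closed under subquandles and quotients.

Let a subquandle meet the $i$-th orbit in a non-empty set $M_i\times\{i\}$. For $x\in M_i$, the set $M_i-x$ is permuted by $f_i$ and $1-f_i$, and is therefore closed under addition. So $M_i$ is a coset of a subspace $U_i$. For $x\in M_i$ and $y\in M_j$, we have $f_i(U_j)=U_j$ and $(1-f_i)(x-y)\in U_j$, whence $x\in M_j$. Thus all the sets $M_i$ coincide, and after a shift they are an invariant subspace.

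A congruence is invariant under the multiplication group. So on the $j$-th orbit it is the coset relation of a subspace $U_j$ invariant under all $f_i$. If $(x,i)$ and $(x',i')$ are congruent, their translations induce the same affine mapping of $M/U_j$, for every $j$. Comparing the linear parts and the unique fixed points, we get $f_i=f_{i'}$ on $M/U_j$ and $x-x'\in U_j$. Hence all $U_j$ equal one subspace $U$, and the quotient has the form $(M/U)\times I'$.

It follows that the variety $\V$ generated by $\Z_q\times R$, where $f_i$ is multiplication by $i$, has all its finite members in $\mathcal K$. Their orbits have equal sizes, and $t(\Z_q\times R)=r$, so $\V$ is of type (3). Put $\alpha=\log r/\log(qr)$, so that $r^{1-\alpha}=q^\alpha$. Orbits with $f_i=f_j$ are twins. Hence, if $\dim M=d$,
$$t(M\times I)\leq\min(r^d,|I|)\leq r^{d(1-\alpha)}|I|^\alpha=|M\times I|^\alpha,$$
with equality for $\Z_q\times R$. Therefore
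$$\alpha(\V)=\frac{\log r}{\log q+\log r}.$$
As $q$ runs over the primes and $2\leq r\leq q-2$, these values are dense in $[0,\frac12]$. We do not know whether any value strictly between $\frac12$ and $1$ occurs.
\end{example}

\begin{remark}
Theorem \ref{thm:growth} also holds for any class $\mathcal K$ of finite quandles closed under subquandles, quotients and finite products. Indeed, finitely many members of $\mathcal K$ generate a variety whose finite members lie in $\mathcal K$. We can include all members of order at most $n$ among the generators, and our upper bounds are uniform in the variety.
\end{remark}

\section{A note on link colourings}\label{sec:links}

A \emph{colouring} of an oriented link diagram by a quandle $Q$ assigns elements of $Q$ to the arcs so that, at a crossing of sign $\epsilon$ with the upper arc coloured $x$, the colour of the lower strand changes from $y$ to $L_x^\epsilon(y)$. The number of colourings is a link invariant \cite{J}. The constants of a mesh affect it only through linking numbers.

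\begin{proposition}
Let $c,c'$ be central meshes over a frame $F$. A link in which all pairwise linking numbers vanish has equally many colourings by $F(c)$ and by $F(c')$. Consequently, the quandles of order $n$ give only $n^{O(n)}$ different counting invariants of such links.
\end{proposition}

\begin{proof}
Put $d=c'-c$ and fix a base arc on each component. In a colouring by $F(c)$, the colours on the $l$-th component lie in one fibre $X_{j(l)}$. Travel along this component from the base arc, keeping a running total in $A_{j(l)}$. The total starts at 0, and increases by $\epsilon\,d_{j(m),j(l)}$ whenever we pass under the $m$-th component at a crossing of sign $\epsilon$. Self-crossings contribute nothing, so after a full turn the total is $\sum_{m\neq l}\mathrm{lk}(l,m)\,d_{j(m),j(l)}=0$.

Add the running total to the colour of each arc. By Lemma \ref{lem:sum}, this does not change the translation by any colour, so by \eqref{eq:linear} we obtain a colouring by $F(c')$. The same construction with $-d$ is inverse to it. The last claim follows from Theorem \ref{thm:decomposition}.
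\end{proof}

\end{document}
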